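\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}\newcommand{\pp}{\mathfrak p}
\newcommand{\nrd}{\operatorname{nrd}}\newcommand{\trd}{\operatorname{trd}}
\newcommand{\End}{\operatorname{End}}\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Hyperelliptic Curves of Genus Four Near the Weil Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that, for every prime power $q\equiv\pm1\pmod 8$, some hyperelliptic curve of genus four over $\F_q$ has at least $q+1+8\sqrt q-c\,q^{1/4}$ rational points, where $c$ is an absolute constant. The curves are twists of members of a pencil on which the quaternion group acts. The Hodge structures of this pencil decompose as tensor products, and we use the decomposition to construct curves with prescribed Frobenius eigenvalues.
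\end{abstract}

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, geometrically connected curve of genus $g$ over $\F_q$. By Weil's theorem, the {\bf defect}
$$\Delta_g(q)=q+1+2g\sqrt q-N_q(g)$$
is non-negative. Serre \cite{serre} asked whether, for fixed $g$, it stays bounded as $q$ varies. This holds for $g=1$ by the work of Deuring and Waterhouse \cite{waterhouse}, and for $g=2$ by Serre's own results. For $g=3$, Lauter \cite{lauter2} showed that one can always come within a bounded distance of one of the two ends of the Weil interval.

These results use the fact that, in dimension at most three, a geometrically indecomposable principally polarized abelian variety is geometrically a Jacobian. In genus four the Jacobians only fill out a divisor, and it is no longer enough to construct an abelian variety with the right Frobenius. Howe \cite{howe} gave algorithms and heuristics suggesting that $\Delta_4$ is still bounded along the primes. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{bhlr} deduced $\Delta_g(q)=o(\sqrt q)$, for every $g$, from the equidistribution theorem of Katz and Sarnak.

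We do not settle Serre's question in genus four. We prove the following estimate.

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. For every prime power $q\equiv\pm1\pmod 8$ and every real number $x$ with $|x|\le 8\sqrt q$, there is a hyperelliptic curve $C$ of genus four over $\F_q$ such that
$$\bigl|\,\#C(\F_q)-(q+1+x)\,\bigr|\le c\,q^{1/4}.$$
\end{theorem}

\begin{cor}
For every prime power $q\equiv\pm1\pmod 8$,
$$N_q(4)\ge q+1+8\sqrt q-c\,q^{1/4}.$$
\end{cor}

The proof does not use equidistribution. It rests on an existence theorem for curves with a given zeta function, in the style of the theorem of Deuring and Waterhouse.

Let $F=\Q(\sqrt2)$, and write $a_1,a_2$ for the two real images of $a\in F$. This field has narrow class number one. The prime powers $q\equiv\pm1\pmod 8$ are exactly the norms of the ideals $\pp^n$, where $\pp$ is an odd prime of $F$ and $n\ge1$.

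\begin{theorem}\label{exist}
There is an integer $k$ with the following property. Let $m$ be a totally positive generator of an ideal $\pp^n$ as above, and put $q=m_1m_2$. Then there is a residue class $\mathcal R_m$ in $\OO_F/2^k\OO_F$ such that, whenever $\tau\in\mathcal R_m$ satisfies
\begin{itemize}
\item[(a)] $\delta=\tau^2-4m$ is totally negative,
\item[(b)] $\tau\notin\pp$,
\item[(c)] $\delta_1\delta_2$ is not a square in $\Q$,
\end{itemize}
there is a hyperelliptic curve $C$ of genus four over $\F_q$ whose Frobenius eigenvalues are
\begin{equation}\label{eigen}
\pi_1\pi_2,\qquad \pi_1\bar\pi_2,\qquad \bar\pi_1\pi_2,\qquad \bar\pi_1\bar\pi_2,
\end{equation}
each with multiplicity two. Here $\pi_i,\bar\pi_i$ are the roots of $X^2-\tau_iX+m_i$. In particular,
$$\#C(\F_q)=q+1-2\tau_1\tau_2 .$$
\end{theorem}

The curves of Theorem \ref{exist} are twists of members of the pencil
\begin{equation}\label{pencil}
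C_t\colon\quad y^2=x(x^4-1)(x^4+2tx^2+1).
\end{equation}
This pencil is known to trace out a Shimura curve. For its geometry and arithmetic we refer to Donagi and Livn\'e \cite{dl}, to Frediani, Ghigi and Penegini \cite{fgp}, and to Cantoral-Farf\'an, Lombardo and Voight \cite{clv}. Describing a family of abelian varieties through the corestriction of a quaternion algebra is an idea of Mumford \cite{mumford}. Recovering a variety over $\F_q$ from a lattice with an endomorphism is the method of Deligne \cite{deligne}. Our task is to produce the endomorphism on the particular lattice carried by (\ref{pencil}), since a change of lattice may lead out of the locus of Jacobians.

Section \ref{hodge} describes the Hodge structures of the pencil, and Section \ref{lattice} constructs the endomorphism. Both theorems are proved in Section \ref{curves}.

\section{Hodge Structures for the Quaternionic Pencil}\label{hodge}

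\subsection{Automorphisms and Degenerations}

In characteristic different from $2$, the curve $C_t$ is smooth of genus four whenever $t\neq\pm1$. It has the automorphisms
$$\alpha(x,y)=(-x,iy),\qquad \beta(x,y)=(1/x,\,iy/x^5).$$
Their squares and their commutator all equal the hyperelliptic involution.

We say that an abelian variety has an {\bf elliptic factor} if it contains an elliptic curve over an algebraic closure of the ground field.

\begin{lem}\label{degen}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field of characteristic different from $2$. Let $t\neq\pm1$ lie in its fraction field. Suppose that $\Jac(C_t)$ has good reduction and that the reduction has no elliptic factor. Then $t\in R$ and $t^2-1\in R^\times$.
\end{lem}

\begin{proof}
If $t\notin R$, consider the branch point $0$ together with the two roots of $x^4+2tx^2+1$ that reduce to $0$. If $t$ reduces to $\pm1$, choose $x_0$ with $x_0^2=\mp1$, and consider the branch point $x_0$ together with the two roots of
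$$x^4+2tx^2+1=(x^2\pm1)^2+2(t\mp1)x^2$$
that reduce to $x_0$.

In each case we obtain three mutually equidistant branch points, in a residue disc containing no other branch point. After extending $R$ and making an affine change of coordinates, (\ref{pencil}) reduces to $y^2=h(x)$, with $h$ a separable cubic. The stable reduction of $C_t$ therefore has a component of genus one. Since $\Jac(C_t)$ has good reduction, that reduction is the product of the Jacobians of the components, and so it has an elliptic factor.
\end{proof}

\subsection{A Tensor Decomposition}\label{tensor}

Consider the complex curve $C_0\colon y^2=x(x^8-1)$. Put
$$\Lambda=H_1(C_0,\Z),\qquad V=\Lambda\otimes\Q,$$
and let $\psi$ be the intersection form. We write $\dagger$ for the adjoint with respect to $\psi$. The operators $\alpha$ and $\beta$ generate the quaternion algebra $D=(-1,-1)_\Q$, on which $\dagger$ is the standard involution. Its commutant
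$$E=\End_D(V)$$
is central simple of degree four. The involution $\dagger$ is symplectic both on $D$ and on $\End(V)=D\otimes E$, so it is orthogonal on $E$.

Let $\zeta=e^{2\pi i/16}$. The curve $C_0$ has the further automorphism $\gamma(x,y)=(\zeta^2x,\zeta y)$, which satisfies
$$\gamma^4=\alpha,\qquad \beta\gamma\beta^{-1}=\gamma^7 .$$
On $\Lambda$ we have $\gamma^8=-1$, so $\Z[\gamma]\simeq\Z[\zeta]$. The element
$$\eta=\gamma+\gamma^7=\gamma-\gamma^{-1}$$
lies in $E$, satisfies $\eta^\dagger=-\eta$, and has minimal polynomial $X^4+4X^2+2$. Its reduced norm is $2$. Hence $(E,\dagger)$ has discriminant $2$.

We now use the equivalence $A_1^2=D_2$, in the following form \cite[\S15.B]{kmrt}. Let $B$ be a quaternion algebra over a quadratic \'etale extension $Z$ of a field of characteristic zero, and let $B'$ be its conjugate. The elements of $B\otimes_ZB'$ fixed by the semilinear switch form a central simple algebra of degree four, the {\bf corestriction} of $B$. It carries the product of the two standard involutions. This construction is an equivalence from the groupoid of such pairs $(Z,B)$ to the groupoid of degree four algebras with orthogonal involution, and $Z$ is obtained by adjoining a square root of the discriminant.

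Thus $(E,\dagger)$ is the corestriction of a quaternion algebra $B$ over $F$. We obtain a multiplicative map
$$\rho\colon B\longrightarrow E,\qquad \rho(b)=b\otimes b',$$
satisfying
\begin{equation}\label{mult}
\rho(b)^\dagger\rho(b)=N_{F/\Q}(\nrd b).
\end{equation}
We need two further facts from the same reference. The skew elements of $E$ are the elements $e\otimes1+1\otimes e'$ with $\trd e=0$. Also, if $\kappa\in E$ is a {\bf proper similitude}, meaning that $\kappa^\dagger\kappa\in\Q^\times$ and $\kappa$ has reduced norm $(\kappa^\dagger\kappa)^2$, then $\kappa\in\Q^\times\rho(B^\times)$.

\subsection{The Period Domain}

Let $\mathbb H$ denote Hamilton's quaternions. Since $E\otimes\R\simeq M_2(\mathbb H)$, the algebra $B$ splits at exactly one real place. We number the real places so that this is the first. Then
\begin{equation}\label{real}
B\otimes\R=M_2(\R)\times\mathbb H,\qquad V\otimes\R=\R^2\otimes_\R\mathbb H .
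\end{equation}
The two factors of $B\otimes\R$ act on the two tensor factors from the left, and $D$ acts through right multiplications on $\mathbb H$. Comparing adjoint involutions shows that $\psi$ is the product of an alternating form on $\R^2$ and the Euclidean form on $\mathbb H$.

Let $\mathcal D$ be the set of $D$-linear complex structures $J$ on $V\otimes\R$ for which $\psi$ is a Riemann form. Each $J\in\mathcal D$ defines a principally polarized abelian fourfold
$$A_J=(V\otimes\R,J)/\Lambda .$$

\begin{prop}\label{period}\
\begin{itemize}
\item[(a)] The elements of $\mathcal D$ are the operators $j\otimes1$, where $j$ is a complex structure on $\R^2$ inducing one fixed orientation. In particular, $\mathcal D$ is a disc.
\item[(b)] If $A_J$ has no elliptic factor, then $A_J\simeq\Jac(C_t)$, with polarizations, for some $t\in\C\setminus\{\pm1\}$.
\end{itemize}
\end{prop}

\begin{proof}
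An element $J\in\mathcal D$ is skew, so $J=j\otimes1+1\otimes h$ with $j$ and $h$ of trace zero. The equation $J^2=-1$ forces $j\otimes h=0$. If $j=0$, then $\psi(v,Jv)$ vanishes on pure tensors, which is impossible. So $h=0$, and positivity determines the orientation of $j$. The converse is clear. This proves (a).

Let $T$ be the Zariski closure, in the moduli space $\mathcal A_4$, of the set of Jacobians $\Jac(C_t)$. For $t$ near $0$, the periods of $C_t$ define a holomorphic map to $\mathcal D$. It is non-constant, because the pencil degenerates. The inverse image of $T$ in $\mathcal D$ is therefore a closed analytic subset which is not discrete, so it is all of $\mathcal D$.

A point of $T$ which is not of the form $\Jac(C_t)$ is a limit of such Jacobians as $t$ tends to $1$, $-1$ or $\infty$. By Lemma \ref{degen}, it has an elliptic factor. This proves (b).
\end{proof}

\section{A Lattice Construction of Frobenius}\label{lattice}

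We look for $b\in B$, of prescribed trace and norm, such that $\rho(b)$ preserves $\Lambda$. We solve this problem locally first. For a prime $\ell$, write
$$\Lambda_\ell=\Lambda\otimes\Z_\ell,\qquad B_\ell=B\otimes\Q_\ell,\qquad R_\ell=\OO_F\otimes\Z_\ell .$$

\subsection{The Odd Primes}

\begin{lem}\label{odd}
Let $\ell$ be odd.
\begin{itemize}
\item[(a)] There is an order $\OO_\ell\simeq M_2(R_\ell)$ in $B_\ell$ with $\rho(\OO_\ell)\Lambda_\ell\subset\Lambda_\ell$.
\item[(b)] If $u\in B_\ell^\times$ and $\rho(u)\Lambda_\ell$ is a scalar multiple of $\Lambda_\ell$, then $\nrd u$ has even valuation at every prime of $F$ above $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\Z_\ell[\alpha,\beta]\simeq M_2(\Z_\ell)$. Hence $\Lambda_\ell=\Z_\ell^2\otimes L$, where $\psi$ is the product of the determinant form and a unimodular symmetric form on $L$. The lattice $L$ has rank four and discriminant $2$.

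The Hermitian matrices in $M_2(R_\ell)$, with the determinant as quadratic form, make up another unimodular lattice of rank four and discriminant $2$. Since $\ell$ is odd, the two lattices are isometric. The Hermitian matrices are the tensors in $R_\ell^2\otimes(R_\ell^2)'$ fixed by the switch, and they are preserved by $b\otimes b'$ for every $b\in M_2(R_\ell)$. Applying the equivalence of Section \ref{tensor} over $\Q_\ell$ gives (a).

At a prime above $\ell$, the elementary divisors of $u\otimes u'$ are the products of those of $u$ with those of $u'$. If all four are equal, then the two elementary divisors of $u$ are equal. This gives (b).
\end{proof}

Fix a maximal order $\OO\subset B$. As $\rho$ is a polynomial map, we may and do take $\OO_\ell=\OO\otimes\Z_\ell$ for almost all $\ell$. By Lemma \ref{odd} and (\ref{real}), the algebra $B$ is ramified exactly at the second real place and at the prime $(\sqrt2)$.

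\subsection{The Prime Two}

Consider the open subgroup
$$S=\{u\in B_2^\times:\ \rho(u)\Lambda_2=\Lambda_2\}.$$
It contains $R_2^\times$.

\begin{lem}\label{norms}
One has $\nrd(S)=R_2^\times$.
\end{lem}

\begin{proof}
The inclusion $\nrd(S)\subset R_2^\times$ follows from (\ref{mult}). For the converse, we take elements of $S$ from the automorphism $\gamma$ and from the real structure of $C_0$.

Write $\eta=e\otimes1+1\otimes e'$ with $\trd e=0$, and put $K_0=F(e)$. Let $\pm e_1$ and $\pm e_2$ be the eigenvalues of $e$ at the two real places. The eigenvalues $\pm e_1\pm e_2$ of $\eta$ are purely imaginary elements of $\Q(\zeta)$, and hence so is $e_1\neq0$. Thus $K_0$ is a totally imaginary quadratic extension of $F$, unramified at all odd primes.

If $z\in\OO_{K_0}$, then $\rho(z)$ commutes with $\eta$, so it lies in the maximal subfield $\Q(\eta)$ of $E$. Its eigenvalues are algebraic integers. It therefore lies in $\Z[\gamma]$ and preserves $\Lambda$. By continuity,
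$$(\OO_{K_0}\otimes\Z_2)^\times\subset S.$$
So $\nrd(S)$ contains all units that are local norms from $K_0$, and these form a subgroup of index at most two in $R_2^\times$. It remains to find an element of $\nrd(S)$ which is not a local norm.

Complex conjugation on $C_0$ induces an automorphism $\epsilon$ of $\Lambda$ which reverses the sign of $\psi$ and anticommutes with $\alpha$ and $\beta$. Hence $\kappa=\alpha\beta\epsilon$ lies in $E$ and satisfies $\kappa^\dagger\kappa=-1$. Reduced norms on $M_2(\mathbb H)$ are non-negative, so $\kappa$ is proper. We may therefore write
$$\kappa=a\rho(u),\qquad a\in\Q^\times,\quad u\in B^\times .$$
Multiplying $u$ by a power of $\sqrt2$, we arrange that $a$ is a $2$-adic unit. Then $u\in S$.

Consider the norm residue symbols of $\nrd u$ for $K_0/F$. They are trivial at the odd primes, by Lemma \ref{odd}(b). By (\ref{mult}) we have $N_{F/\Q}(\nrd u)=-a^{-2}$, so exactly one of the two real symbols is non-trivial. The product formula now shows that the symbol at $(\sqrt2)$ is non-trivial.
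\end{proof}

\begin{cor}\label{traces}
There is an integer $k$ such that, for every $m\in R_2^\times$, the set
$$\{\trd u:\ u\in S,\ \nrd u=m\}$$
contains a residue class $\mathcal R_m$ modulo $2^kR_2$.
\end{cor}

\begin{proof}
By Lemma \ref{norms}, $S$ meets the quadric $\nrd u=m$ in a non-empty open set. On this quadric the trace is a submersion at every non-central point. The set of traces therefore contains a residue class modulo some power of $2$.

Replacing $m$ by $a^2m$, with $a\in R_2^\times$, multiplies the set of traces by $a$. As $R_2^\times$ has finitely many square classes, a single $k$ serves for all $m$.
\end{proof}

These are the integer $k$ and the classes $\mathcal R_m$ of Theorem \ref{exist}.

\subsection{A Global Endomorphism}

\begin{prop}\label{global}
Let $m\in\OO_F$ be prime to $2$. Let $\tau\in\OO_F$ lie in $\mathcal R_m$, and suppose that $\tau^2-4m$ is totally negative. Then there is $b\in B$ with $\trd b=\tau$ and $\nrd b=m$ such that:
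\begin{itemize}
\item[(a)] $\rho(b)\Lambda\subset\Lambda$;
\item[(b)] $\rho(R_\ell[b])\Lambda_\ell\subset\Lambda_\ell$ for every odd prime $\ell$.
\end{itemize}
\end{prop}

\begin{proof}
The separable polynomial $X^2-\tau X+m$ is the characteristic polynomial of an element of $S$. As $B_2$ is a division algebra, the polynomial is irreducible over $F\otimes\Q_2$. It is also irreducible at both real places. It therefore has a root $b_0\in B$.

By the Skolem--Noether theorem, there is a finite idele $g$ of $B$ with
$$g_2^{-1}b_0g_2\in S,\qquad g_\ell^{-1}b_0g_\ell\in\OO_\ell\quad(\ell\text{ odd}).$$
Put $U=S\times\prod_{\ell\ \mathrm{odd}}\OO_\ell^\times$. By Lemma \ref{norms}, $\nrd(U)=\widehat\OO_F^\times$. The field $F$ has narrow class number one, and $B$ splits at a real place. The norm theorem and strong approximation \cite[Chapters 14 and 28]{voight} then show that the group of finite ideles of $B$ equals $B^\times U$.

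Write $g=hu$ with $h\in B^\times$ and $u\in U$, and set
$$b=h^{-1}b_0h=u\,(g^{-1}b_0g)\,u^{-1}.$$
Since $\rho(U)$ stabilizes every $\Lambda_\ell$, this element has both properties.
\end{proof}

\section{From Lattices to Curves}\label{curves}

Let $m$, $\tau$ and $q$ be as in Theorem \ref{exist}, and let $p$ be the prime below $\pp$. Take $b$ as in Proposition \ref{global}, and put $\Phi=\rho(b)$. Then $\Phi^\dagger\Phi=q$. The eigenvalues of $\Phi$ on $V$ are the numbers (\ref{eigen}), each taken twice.

\subsection{An Abelian Fourfold with Complex Multiplication}

By condition (a), the image of $b$ in $M_2(\R)$ generates a copy of $\C$. By Proposition \ref{period}(a), this copy contains a complex structure $j$ with $J=j\otimes1\in\mathcal D$. Put $A=A_J$, and let $\lambda$ be its principal polarization. Then
$$\rho(F(b))\subset\End(A)\otimes\Q,\qquad \Phi\in\End(A).$$
Let $\pi_1$ be the scalar by which $b$ acts on $(\R^2,j)$. By (\ref{real}), the eigenvalues of $\Phi$ on the tangent space of $A$ are
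\begin{equation}\label{lie}
\pi_1\pi_2,\quad \pi_1\pi_2,\quad \pi_1\bar\pi_2,\quad \pi_1\bar\pi_2 .
\end{equation}

Choose a $p$-adic valuation $v$ on $\overline\Q\subset\C$ with $v(p)=1$ and $v(\pi_1)>0$. Condition (b) gives $v(\pi_1)=n$ and $v(\bar\pi_1)=0$. If $p$ splits in $F$, then $\pi_2$ and $\bar\pi_2$ are units. If $p$ is inert, we label them so that $v(\pi_2)=n$ and $v(\bar\pi_2)=0$. The eigenvalues of $\Phi$ then have the following valuations:
\begin{equation}\label{table}
\begin{array}{l|c|cccc}
 & q&\pi_1\pi_2&\pi_1\bar\pi_2&\bar\pi_1\pi_2&\bar\pi_1\bar\pi_2\\ \hline
p\text{ split}&p^n&n&n&0&0\\
p\text{ inert}&p^{2n}&2n&n&n&0
\end{array}
\end{equation}

\begin{lem}\label{degree}
Every positive power of every eigenvalue of $\Phi$ has degree four over $\Q$.
\end{lem}

\begin{proof}
The field $M=\Q(\sqrt2,\sqrt{\delta_1},\sqrt{\delta_2})$ is Galois over $\Q$. By condition (c), it has an automorphism $\sigma$ which changes the sign of both $\sqrt2$ and $\sqrt{\delta_1}\sqrt{\delta_2}$. Then $\sigma^2$ is complex conjugation, and $\sigma$ permutes the four numbers (\ref{eigen}) cyclically. The whole Galois group preserves this set of numbers.

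By (\ref{table}), $(\pi_1\pi_2)^r$ differs from its complex conjugate for every $r\ge1$. Its orbit under $\sigma$ therefore has exactly four elements, and this orbit is its full Galois orbit.
\end{proof}

In particular, $\End(A)\otimes\Q$ contains the commutative semisimple algebra $\Q(\alpha)\otimes\Q(\Phi)$, of dimension eight. So $A$ has complex multiplication. Together with its polarization and its endomorphisms, it is defined over a number field over which it has good reduction \cite{serretate}. Let $(\bar A,\lambda)$ be its reduction at $v$, regarded over $\overline\F_p$.

\subsection{The Reduction and Its Frobenius}

Write $\mathrm{Fr}_q\colon\bar A\to\bar A^{(q)}$ for the relative Frobenius.

\begin{lem}\label{kernel}
On $\bar A$, the isogenies $\Phi$ and $\mathrm{Fr}_q$ have the same kernel.
\end{lem}

\begin{proof}
Let $G$ be the $p$-divisible group of the integral model of $A$. In $\End(A)\otimes\Z_p$, the sequences $\Phi^{r!}$ and $(\Phi^\dagger)^{r!}$ converge to orthogonal idempotents. They give a decomposition
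$$G=G_0\times G_1\times G',$$
where $\Phi$ is invertible on $G_0$, where $\Phi^\dagger$ is invertible on $G_1$, and where both are topologically nilpotent on $G'$.

None of the tangent eigenvalues (\ref{lie}) is a unit, so $G_0$ is \'etale. Both kernels are trivial on its reduction. The polarization identifies $G_1$ with the dual of $G_0$, so $G_1$ is of multiplicative type. On it, $\Phi$ is $q$ times an automorphism. Both kernels on its reduction are therefore the $q$-torsion. If $p$ splits, then (\ref{table}) gives $G'=0$, and the proof is complete.

Suppose that $p$ is inert. Then $G'$ has height four and dimension two. The eigenvalues of $\Phi$ on its Tate module are $\pi_1\bar\pi_2$ and $\bar\pi_1\pi_2$, and only the first occurs on its tangent space.

Here $R_p=\Z_{p^2}$, and Hensel's lemma gives $R_p[b]=\Z_{p^2}\times\Z_{p^2}$. Order the factors so that $b$ is a non-unit in the first. The embeddings $\sigma_1,\sigma_2$ of $F(b)$ with $\sigma_i(b)=\pi_i$ are then the two embeddings of the first factor. Take $u=(z,1)$, where $z$ generates $\Z_{p^2}$ over $\Z_p$.

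The operator $\rho(u)$ lies in $\End(A)\otimes\Q_p$, and it preserves $\Lambda_p$ by Proposition \ref{global}(b). Hence it lies in $\End(A)\otimes\Z_p$. On the two eigenspaces of $\Phi$ that belong to $G'$, it acts by $\sigma_1(z)$ and $\sigma_2(z)$ respectively. Thus $\Z_{p^2}$ acts on $G'$, and it acts on the tangent space through $\sigma_1$ alone. The operator $\Phi$ is scalar on these two eigenspaces, so it acts on $G'$ as an element of $\Z_{p^2}$, of valuation $n$. Its kernel is $G'[p^n]$.

The covariant Dieudonn\'e module of the reduction of $G'$ splits under $\Z_{p^2}$ as $\mathsf M=\mathsf M_1\oplus\mathsf M_2$. The summands have rank two, and the operator $\mathsf V$ maps each into the other. The tangent space $\mathsf M/\mathsf V\mathsf M$ has dimension two and comes entirely from $\mathsf M_1$. Therefore
$$\mathsf V\mathsf M_1=\mathsf M_2,\qquad \mathsf V\mathsf M_2=p\mathsf M_1 .$$
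It follows that $\mathsf V^{2n}\mathsf M=p^n\mathsf M$. This says that the kernel of $\mathrm{Fr}_q$ is also the $p^n$-torsion.
\end{proof}

\begin{prop}\label{descent}
The pair $(\bar A,\lambda)$ has a model over $\F_q$ whose Frobenius endomorphism is $\Phi$. Neither $\bar A$ nor $A$ has an elliptic factor.
\end{prop}

\begin{proof}
By Lemma \ref{kernel}, $\Phi=\theta\circ\mathrm{Fr}_q$ for an isomorphism $\theta\colon\bar A^{(q)}\to\bar A$. Since
$$\Phi^*\lambda=q\lambda=\mathrm{Fr}_q^*\lambda^{(q)},$$
this isomorphism respects the polarizations.

All these data are defined over some field $\F_{q^r}$. The composite
$$\theta\circ\theta^{(q)}\circ\cdots\circ\theta^{(q^{r-1})}$$
is an automorphism of a polarized abelian variety, so it has finite order. After replacing $r$ by a multiple, it is the identity. Then $\theta$ is a Galois descent datum, and the resulting model over $\F_q$ has Frobenius endomorphism $\theta\circ\mathrm{Fr}_q=\Phi$.

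An elliptic factor of $\bar A$ would give some power of $\Phi$ an eigenvalue of degree at most two. This is excluded by Lemma \ref{degree}. An elliptic factor of $A$ would specialize to one of $\bar A$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}

By Propositions \ref{descent} and \ref{period}(b), we have $(A,\lambda)\simeq\Jac(C_t)$ for some $t\neq\pm1$. The parameter $t$ is algebraic, because $A$ is defined over $\overline\Q$ and the moduli map of the pencil is non-constant.

Since $\bar A$ has no elliptic factor, Lemma \ref{degen} shows that $C_t$ has good reduction at $v$. Hence $(\bar A,\lambda)$ is the Jacobian of a smooth hyperelliptic curve over $\overline\F_p$.

We now apply the arithmetic form of the Torelli theorem, given in Serre's appendix to \cite{lauter1}. It states that a principally polarized abelian variety over $\F_q$ which is geometrically the Jacobian of a hyperelliptic curve is already the Jacobian of a curve over $\F_q$. No quadratic twist is needed in the hyperelliptic case.

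The model of Proposition \ref{descent} is therefore the Jacobian of a hyperelliptic curve $C$ over $\F_q$. Its Frobenius eigenvalues are those of $\Phi$, and their sum is $2\tau_1\tau_2$. \qed

\subsection{Proof of Theorem \ref{main}}

Write $q$ as the norm of $\pp^n$, and choose a totally positive generator $m$ of this ideal. After multiplying $m$ by a power of $3+2\sqrt2$, we may assume that
$$(\sqrt2-1)\sqrt q\ \le\ m_i\ \le\ (\sqrt2+1)\sqrt q\qquad(i=1,2).$$
The numbers $s_i=2\sqrt{m_i}$ then satisfy
$$s_1s_2=4\sqrt q,\qquad q^{1/4}\le s_i\le4q^{1/4}.$$
Condition (a) of Theorem \ref{exist} says that $(\tau_1,\tau_2)$ lies in the rectangle
$$P=(-s_1,s_1)\times(-s_2,s_2).$$

We enforce condition (c) by a congruence. Choose $\ell\in\{7,17\}$ different from $p$. It splits in $F$, say as $\mathfrak l\mathfrak l'$. For $w\in\F_\ell^\times$, the Legendre symbols of the values of $X^2-4w$ add up to $-1$, and at most two of them vanish. So this polynomial takes both non-zero square values and non-square values. We may therefore prescribe $\tau$ modulo $\ell$ so that $\delta$ is a non-zero square modulo $\mathfrak l$ and a non-square modulo $\mathfrak l'$. Then $\delta_1\delta_2$ is not a square modulo $\ell$.

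Together with the requirement $\tau\in\mathcal R_m$, this fixes $\tau$ modulo $h=2^k\ell$. The lattice $\OO_F\subset\R^2$ is spanned by $(1,1)$ and $(\sqrt2,-\sqrt2)$. Hence every open square of side $3h$, with sides parallel to the axes, meets every residue class modulo $h$. Moreover, $\tau$ and $\tau+h$ cannot both lie in $\pp$. It follows that every such square of side $4h$ contained in $P$ contains an element $\tau$ satisfying all the hypotheses of Theorem \ref{exist}.

Assume that $q^{1/4}\ge2h$. Given $|x|\le8\sqrt q$, choose a point $(x_1,x_2)$ in the closure of $P$ with $-2x_1x_2=x$. This point lies in the closure of a square of side $4h$ contained in $P$. We obtain an admissible $\tau$ with $|\tau_i-x_i|\le4h$. The corresponding curve satisfies
$$\bigl|\#C(\F_q)-(q+1+x)\bigr|=2\,|\tau_1\tau_2-x_1x_2|\le 8h(s_1+s_2)\le64h\,q^{1/4}.$$
Since $h\le17\cdot2^k$, only finitely many $q$ remain. These are covered by enlarging $c$. \qed

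\section{Limits of the Method}

Both restrictions in Theorem \ref{main} come from the field $F$. The congruence on $q$ reflects (\ref{mult}): the multiplier of $\rho(b)$ is a norm from $\Q(\sqrt2)$. The exponent $1/4$ reflects the shape of the trace $2\tau_1\tau_2$: each factor has size $q^{1/4}$ and is controlled only up to a bounded error.

For an elliptic curve, the trace is a single integer of size $\sqrt q$, and a bounded error in it gives a bounded defect. To answer Serre's question in genus four along these lines, one would want a Shimura curve of Jacobians attached to a quaternion algebra over $\Q$, with no constant isogeny factor. We do not know whether such a curve exists.

\end{document}
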